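# Axioms for the points of a topos, and ultracategories as continuous logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the virtual ultracategories of points of Grothendieck toposes by four axioms that mention only points and arrows. This identifies the spatial side of the duality for toposes with enough points. Dropping one axiom gives exactly the models of a metric version of geometric logic. In particular, every small-generated taut virtual ultracategory is a class of complete metric structures. For an ultracategory, the representation can be chosen to preserve ultraproducts. This yields an axiomatic characterization of the ultracategories of models of continuous first-order theories.

## 1. Introduction

Stone duality has two halves: an algebra is recovered from its space of points, and the spaces that arise are described intrinsically. For predicate logic the first half is known. Makkai [Ma] and Lurie [Lu] recover a coherent theory from its ultracategory of models. Saadia [Sa], Hamad [H1] and van Gool–Marquès–Tarantino [GMT] recover any topos $\mathcal E$ with enough points from its virtual ultracategory, or *vu-category*, $\mathrm{pt}(\mathcal E)$. This paper supplies the second half of the latter duality.

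### Previous results

Small taut vu-posets are topological spaces. This is a form of Barr's theorem [Ba]; see [SY, ST].

The best general result is due to Saadia and Yuksel [SY]: a vu-category is a class of points of a topos if and only if it is taut, bounded, and has enough sheaves. The last two conditions say that its Set-valued functors form a locally presentable category and separate its arrows. They therefore presuppose the functors needed for a representation, and such functors can fail to exist [H2, SY]. Saadia and Yuksel note that even an intrinsic smallness condition was lacking. They also introduce virtual retracts, and show that a class of points of a given topos is geometrically axiomatizable exactly when it is closed under them.

Saadia and Tarantino [ST] show that a taut vu-category extends uniquely to arrows indexed by arbitrary filters. We use this both in our proofs and to state one of the axioms.

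On the metric side, Albert and Hart [AH] prove conceptual completeness for continuous logic, and Ben Yaacov [BY1] metrizes Hausdorff compact abstract theories. Both start from a theory whose sorts are given. Chen [Ch] represents open Polish groupoids by metric structures up to Borel equivalence.

### New results

The axioms are stated in §2. Besides tautness, they are a size condition (*small generation*), an induction principle for hyperfinite chains of arrows (*non-archimedean*), and the splitting of virtual idempotents (*idempotent-complete*).

A class of structures is always regarded as a vu-category whose arrows are all homomorphisms into ultraproducts.

**Theorem A.** *A vu-category is equivalent to a class of points of a Grothendieck topos if and only if it is small-generated, taut and non-archimedean. It is equivalent to $\mathrm{pt}(\mathcal E)$ for some topos $\mathcal E$ if and only if it is moreover idempotent-complete. Hence $\mathrm{pt}$ is a biequivalence between toposes with enough points and vu-categories satisfying these four axioms.*

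**Theorem B.** *A vu-category is equivalent to a class of metric structures if and only if it is small-generated and taut. It is equivalent to the class of models of a metric geometric theory (§3) if and only if it is moreover idempotent-complete.*

**Theorem C.** *Let $M$ be an ultracategory.*

1. *$M$ is equivalent to a class of metric structures closed under ultraproducts if and only if it is small-generated and taut.*
2. *$M$ is equivalent to the ultracategory of models and elementary embeddings of a continuous first-order theory if and only if it is small-generated, taut and idempotent-complete, and for every morphism $f:p\to q$ some diagonal $p\to p^\tau$ factors through $f$.*

As in [ST], an ultracategory is a pseudoalgebra for the ultraproduct completion, so its Fubini maps are invertible. We do not single out the coherent toposes among those of Theorem A.

The main task is to construct functors out of an abstract vu-category. Tautness makes equality of arrows out of a point into a uniform structure. Uniformly continuous functions into cubes then form metric-valued functors, and tautness also supplies the completeness needed to recover arrows from them (§4). For ultracategories, a Urysohn-type construction turns these into functors that preserve ultraproducts (§6).

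## 2. Conventions and axioms

We work with choice and one universe. Points form a class, and hom-sets are small.

**Filters.** "For $\sigma$-most $s$" means "for all $s$ in some member of $\sigma$". A map of filters $\phi:\tau\to\sigma$ is a germ of a function under which preimages of large sets are large. It is a *cover* if images of large sets are large. Pullbacks exist, covers are stable under pullback, and every map of ultrafilters is a cover.

The dependent sum of filters is written $\sigma\cdot\tau_s$. A set $I$ is identified with the filter $\{I\}$, so $I\cdot\tau_i$ is the coproduct. A *tail ultrafilter* on a directed set is an ultrafilter containing all tails.

**Arrows.** A *vf-category* has points and, for each filter $\sigma$, arrows $u:p\to(q_s)_\sigma$. There are identities, functorial reindexings $\phi^*u$, and composites $(v_s)\circ u$ of type $\sigma\cdot\tau_s$, abbreviated $v\circ u$. Composition is associative and unital, and satisfies
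$$(\psi_s^*v_s)\circ u=(\mathrm{id}\cdot\psi_s)^*(v\circ u),\qquad (v_{\phi t})\circ\phi^*u=(\phi\cdot\mathrm{id})^*(v\circ u).$$
Reindexed identities are called *diagonals* and written $\Delta$. A *vu-category* is the same structure with ultrafilters only.

Either structure is **taut** [SY, ST] if for every cover $\phi$ the map $\phi^*$ is injective, with image the arrows $v$ such that $\alpha^*v=\beta^*v$ whenever $\phi\alpha=\phi\beta$.

Let $\mathbf{Met}$ consist of the complete metric spaces of diameter at most $1$, possibly empty. The reduced product $\int_\sigma A_s$ consists of families defined for most $s$, with distance $\limsup_\sigma d(a_s,b_s)$, modulo distance zero. Reduced powers are written $A^\sigma$. Arrows are $1$-Lipschitz maps $A\to\int_\sigma B_s$. Sets are identified with the spaces whose metric is $\{0,1\}$-valued.

We use three results of [ST].

* **(F1)** [ST, §3] Restriction to ultrafilters is a 2-equivalence from taut vf-categories to taut vu-categories, and its inverse keeps the same points. We identify the two notions.
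* **(F2)** [ST, §1.5] Restriction to the summands is a bijection from arrows out of $p$ of type $I\cdot\sigma_i$ to families of arrows out of $p$ of types $\sigma_i$.
* **(F3)** [ST, §2.1] $\mathbf{Met}$ is a taut vf-category, and reindexing a reduced product along a cover is an isometric embedding.

In the next three definitions, all filters are ultrafilters.

**Definition 2.1** (after [SY]). A point $y$ is a *virtual retract* of $(x_s)_\sigma$ if there are arrows $i:y\to(x_s)_\sigma$ and $r_s:x_s\to(y)_{\tau_s}$ with $r\circ i=\Delta$.

**Definition 2.2.** A vu-category is **small-generated** if there is a set $K$ of points such that:

* **(S1)** Every point is a virtual retract of a family in $K$.
* **(S2)** For each point $p$ there is a set $\Gamma_p$ of arrows from $p$ to families in $K$, such that every arrow from $p$ to a family in $K$ has a common reindexing with a member of $\Gamma_p$.

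**Definition 2.3.** A *virtual idempotent* on $(x_s)_\sigma$ is a family $e_s:x_s\to(x_{s'})_{(t,s'):\tau_s\cdot\sigma}$ satisfying, for most $s$,
$$(e_{s'})\circ e_s=\pi^*e_s,\qquad \pi(t,s',t',s'')=(t,s'').$$
Every virtual retract gives one, namely $e_s=i\circ r_s$. A vu-category is **idempotent-complete** if every virtual idempotent arises in this way.

This categorifies the description of sobriety by nets in [Su].

**Definition 2.4.** Put $[n]=\{0,\dots,n\}$. A taut vu-category is **non-archimedean** if the following holds for every filter $\sigma$, all integers $n_s\ge1$, and every arrow $u:p\to(q_s)_{(s,k):\sigma\cdot[n_s]}$.

> If the reindexings of $u$ to $\sigma\cdot[n_s-1]$ along $(s,k)\mapsto(s,k)$ and $(s,k)\mapsto(s,k+1)$ agree, then its reindexings to $\sigma$ along $s\mapsto(s,0)$ and $s\mapsto(s,n_s)$ agree.

In $\mathbf{Set}$ this is induction on $k$, carried out for most $s$. It fails in $\mathbf{Met}$: take the cofinite filter on the positive integers, $n_s=s$, and the points $k/s\in[0,1]$.

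**Lemma 2.5.** *Let $J:X\to Y$ be a functor of taut vu-categories, and let $K$ satisfy (S1) in $X$. If $J$ is bijective on the hom-sets whose source and targets lie in $K$, then $J$ is fully faithful.*

*Proof.* Fix $p$ and $(q_s)_\sigma$. Present $p$ as a virtual retract of points of $K$ by $(i,r_b)$, and present the $q_s$ likewise by $(i',r')$. For $u:p\to(q_s)_\sigma$, each arrow $u_b=i'\circ u\circ r_b$ has source and targets in $K$. Moreover
$$r'\circ(u_b)\circ i=\phi^*u,$$
where $\phi$ is the projection of the iterated sum onto $\sigma$. Thus $Ju$ determines the $u_b$, hence $\phi^*u$, hence $u$. So $J$ is faithful.

Given $w:Jp\to(Jq_s)_\sigma$, write $Ji'\circ w\circ Jr_b=Ju_b$ and put $v=r'\circ(u_b)\circ i$. Then $Jv=\phi^*w$. By faithfulness, $\alpha^*v=\beta^*v$ whenever $\phi\alpha=\phi\beta$. So $v=\phi^*u$ for some $u$, and $Ju=w$ by tautness of $Y$. ∎

## 3. Classes of structures

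A signature $\Sigma$ consists of sets of sorts, function symbols and predicate symbols, with moduli of uniform continuity as in [BBHU]. A *metric structure* interprets sorts in $\mathbf{Met}$ and predicates in $[0,1]$, with $0$ meaning "true". A *homomorphism* commutes with the function symbols and increases neither distances nor predicate values. Predicates on reduced products are defined by $\limsup$.

This gives a vf-category $\mathrm{Str}(\Sigma)$. It is taut by (F3), since reindexing along a cover also preserves predicate values. Ordinary structures are the *discrete* ones, in which distances and predicates are $\{0,1\}$-valued.

A *basic formula* is a finite conjunction of conditions $d(t,t')<r$ and $P(\bar t)<r$, with $r$ rational. A *primitive formula* is an existential quantification of a basic one. If $u:A\to\int_\sigma B_s$ is a homomorphism and $\bar a$ satisfies a primitive formula, then any representative $(\bar a_s)$ of $u\bar a$ satisfies it for most $s$.

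A *piece* of $A$ is a finite tuple of distinct elements together with a basic formula true of it. The pieces form a directed set. Suppose each piece $i$ is realized in a structure $B_i$, possibly with $\le$ in place of $<$. Then the realizations define a homomorphism $A\to\int_\mu B_i$ for any tail ultrafilter $\mu$. We call this the *method of diagrams*. The index may also carry a parameter $\varepsilon$ tending to $0$.

A *sequent* is an expression $\varphi\vdash\bigvee\Psi$, where $\varphi(\bar x)$ is basic and $\Psi$ is a set of primitive formulas in $\bar x$. It *holds* in a structure if every tuple satisfying $\varphi$ is a limit of tuples satisfying members of $\Psi$. A *metric geometric theory* is a set of sequents. For discrete structures these are the usual geometric theories, in normal form.

The discrete case of the next proposition is due to [SY].

**Proposition 3.1.** *A structure $y$ is a virtual retract of members of a class $\mathcal Y$ if and only if it satisfies every sequent that holds throughout $\mathcal Y$.*

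*Proof.* Let $(i,r_s)$ be a retraction. Suppose $\varphi\vdash\bigvee\Psi$ holds in $\mathcal Y$, $y\models\varphi(\bar a)$, and $\varepsilon>0$. Write $i\bar a=(\bar a_s)$. For some $s$ we have both $x_s\models\varphi(\bar a_s)$ and $d(r_s\bar a_s,\Delta\bar a)<\varepsilon$. Choose $\bar b$ within $\varepsilon$ of $\bar a_s$ satisfying some $\psi\in\Psi$. Most entries of a representative of $r_s\bar b$ satisfy $\psi$ and lie within $2\varepsilon$ of $\bar a$. So the sequent holds in $y$.

Conversely, let $s=(\bar a,\varphi,\varepsilon)$ range over the pieces of $y$ and the positive reals. Let $\Psi_s$ consist of the primitive formulas with no realization in $y$ at distance less than $\varepsilon$ from $\bar a$. The sequent $\varphi\vdash\bigvee\Psi_s$ fails in $y$, hence in some $x_s\in\mathcal Y$. So some tuple $\bar b_s$ in $x_s$ satisfies $\varphi$ and no member of $\Psi_s$. These tuples define $i:y\to\int_\sigma x_s$, for a tail ultrafilter $\sigma$.

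Every primitive formula true of $\bar b_s$ is realized in $y$ within $\varepsilon$ of $\bar a$. The method of diagrams therefore gives $r_s:x_s\to y^{\tau_s}$ with $d(r_s\bar b_s,\Delta\bar a)\le\varepsilon$. Hence $r\circ i=\Delta$. ∎

**Proposition 3.2.** *Every virtual idempotent on $(x_s)_\sigma$ in $\mathrm{Str}(\Sigma)$ arises from a virtual retract. The retract is unique up to isomorphism, and $i$ embeds it as a substructure of $\int_\sigma x_s$.*

*Proof.* Put $A=\int_\sigma x_s$ and $\kappa=\sigma\cdot\tau_s$. The maps $e_s:x_s\to A^{\tau_s}$ induce $e:A\to A^\kappa$. Let $D(a)=d(ea,\Delta a)$, and let $y$ be the closed substructure $\{D=0\}$. The idempotent law says that, for most $s$,
$$e_s(b)=(a_t)\quad\text{implies}\quad\lim_{\tau_s}D(a_t)=0.\tag{1}$$

Suppose $D(a)<\varepsilon$, with $a=(a_s)$. Then $d(e_sa_s,\Delta a)<\varepsilon$ for most $s$. By (1) there is $a'$ with $d(a,a')<\varepsilon$ and $D(a')<\varepsilon/2$. Iterating and using completeness, we find a point of $y$ within $2\varepsilon$ of $a$.

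By (1) again, $e_s$ therefore factors through a homomorphism $r_s:x_s\to y^{\tau_s}$. With $i$ the inclusion, $e_s=i\circ r_s$ and $r\circ i=\Delta$.

Let $(y',i',r')$ be another retract giving the same idempotent. Since $r'\circ i'=\Delta$, the map $i'$ is an embedding with image in $y$. If $a\in y$, then $\Delta a=ea\in(i'y')^\kappa$, so $a$ lies in the closed set $i'y'$. ∎

**Corollary 3.3.** *Every class $\mathcal Y$ of structures is taut and small-generated, and it is non-archimedean if its members are discrete. The models of a metric geometric theory form an idempotent-complete vu-category, and so do its discrete models.*

*Proof.* Tautness is inherited from $\mathrm{Str}(\Sigma)$, and the non-archimedean axiom from $\mathbf{Set}$. The last sentence follows from Propositions 3.1 and 3.2.

Choose a set $K\subseteq\mathcal Y$ containing a counterexample to each sequent that fails somewhere in $\mathcal Y$. Proposition 3.1 gives (S1).

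For (S2), let $L$ be the set of pairs $(x,h)$, with $x\in K$ and $h$ a sort-preserving partial map from $p$ to $x$. Consider $u:p\to\int_\sigma q_s$ with $q_s\in K$. Choosing a representative of each $u(a)$ defines a map $\psi:s\mapsto(q_s,h_s)$ into $L$. Put $\nu=\psi_*\sigma$ and $u_\nu(a)=(h(a))_{(x,h):\nu}$. Then $u=\psi^*u_\nu$, and $u_\nu$ is a homomorphism because $\psi^*$ is an embedding. It depends only on the ultrafilter $\nu$ on $L$, so these arrows form a set. ∎

## 4. The embedding theorem

Let $X$ be nonempty, taut and small-generated, with generating set $K$. We treat two cases together:

* the *metric case*, with $\Omega=[0,1]$;
* the *discrete case*, with $\Omega=\{0,1\}$ and $X$ assumed non-archimedean.

A *sheaf* is a vf-functor $X\to\mathbf{Met}$ whose values have $\Omega$-valued metrics. Morphisms of sheaves are vf-transformations. A *$K$-arrow* is an arrow, of any filter type, whose targets lie in $K$.

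### 4.1. The uniform structure at a point

Fix a point $p$. By (F2), the members of $\Gamma_p$ merge into a single $K$-arrow
$$g=g_p:p\to(x_\ell)_\lambda,$$
where $\lambda=\lambda_p$ is a filter on a set $L=L_p$. This arrow is *generic*: for every $K$-arrow $u:p\to(q_s)_\sigma$ there are a cover $\phi:\tau\to\sigma$ and a map $\psi:\tau\to\lambda$ with
$$\phi^*u=\psi^*g.\tag{2}$$
To see this, apply (S2) to the restriction of $u$ to each ultrafilter containing $\sigma$, and let $\tau$ be the coproduct of the resulting ultrafilters. It covers $\sigma$, since $\sigma$ is the intersection of the ultrafilters containing it. Equation (2) holds by (F2).

Consider all filters on $L\times L$ for which both projections are maps to $\lambda$ and $\pi_1^*g=\pi_2^*g$. Let $\rho=\rho_p$ be their intersection. Their coproduct covers $\rho$, so by (F2) and tautness $\rho$ is itself such a filter. In particular, $x_\ell=x_{\ell'}$ for $\rho$-most pairs. For $\alpha,\beta:\nu\to\lambda$ we obtain
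$$\alpha^*g=\beta^*g\iff(\alpha,\beta)\text{ is a map }\nu\to\rho.\tag{3}$$
For the forward implication, apply tautness to the cover from $\nu$ onto its image.

The filter $\rho$ is symmetric. Also, each $R\in\rho$ contains $R'\circ R'$ for some $R'\in\rho$. Indeed, take the filter on $L^3$ generated by the conditions $(\ell,\ell'),(\ell',\ell'')\in R'$, for $R'\in\rho$. Its three projections reindex $g$ equally, and (3) applies to the outer two.

Thus the sets $R\cup\mathrm{diag}_L$, for $R\in\rho$, form a base for a uniformity on $L$. A *gauge* is an $\Omega$-valued pseudometric $\theta$ on $L$ with $\lim_\rho\theta=0$.

**Lemma 4.1.** *For each $R\in\rho$ there is a gauge $\theta$ with $\{\theta<1\}\subseteq R\cup\mathrm{diag}_L$. Consequently, maps $\alpha,\beta:\nu\to\lambda$ satisfy $\alpha^*g=\beta^*g$ if and only if $\lim_\nu\theta(\alpha,\beta)=0$ for every gauge $\theta$.*

*Proof.* In the metric case, the first claim is the metrization lemma for uniform spaces [Ke, Ch. 6].

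In the discrete case, it suffices to find a symmetric member of $\rho$ whose transitive closure lies in $R$. Suppose there is none. For each symmetric $s\in\rho$, choose a chain $\ell_{s,0},\dots,\ell_{s,n_s}$ with consecutive pairs in $s$ and $(\ell_{s,0},\ell_{s,n_s})\notin R$. Let $\sigma$ be the filter of tails for reverse inclusion. The chains define a map $\sigma\cdot[n_s]\to\lambda$, and $x_{\ell_{s,k}}$ is independent of $k$ for most $s$.

By (3), the reindexing of $g$ along this map satisfies the hypothesis of Definition 2.4. The conclusion of that axiom, with (3), gives $(\ell_{s,0},\ell_{s,n_s})\in R$ for most $s$. This is a contradiction.

The second claim follows from (3), since $(\alpha,\alpha)$ is a map to $\rho$. ∎

### 4.2. Sheaves from cubes

A *cube* is a space $Q=\Omega^I$, with $I\neq\emptyset$ and the supremum metric. Define
$$\widehat Q(p)=\{c\in Q^{\lambda_p}:\pi_1^*c=\pi_2^*c\text{ in }Q^{\rho_p}\}.$$
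This is a closed subspace of $Q^{\lambda_p}$. The construction is an analogue of the interior comonad of an ionad [Ga].

**Lemma 4.2.** *If $c\in Q^\lambda$ and $e=d(\pi_1^*c,\pi_2^*c)$, then some $c'\in\widehat Q(p)$ satisfies $d(c,c')\le2e$.*

*Proof.* Assume $e>0$, and represent $c$ by a function on $L$. By Lemma 4.1 there is a gauge $\theta$ with $d(c_\ell,c_{\ell'})\le\theta(\ell,\ell')+2e$ for all $\ell,\ell'$. Put, coordinatewise,
$$c'_\ell=\inf_{\ell'}\min\bigl(1,\;c_{\ell'}+\theta(\ell,\ell')\bigr).$$
Then $c-2e\le c'\le c$. The function $c'$ is $1$-Lipschitz for $\theta$, so it defines an element of $\widehat Q(p)$. ∎

Let $c\in\widehat Q(p)$, and let $u$ be a $K$-arrow out of $p$ of type $\sigma$. There is a unique $c[u]\in Q^\sigma$ such that
$$\phi^*c[u]=\psi^*c\quad\text{whenever}\quad\phi^*u=\psi^*g.$$
Indeed, take one presentation (2) with $\phi$ a cover. By (3), the two reindexings of $\psi^*c$ to $\tau\times_\sigma\tau$ agree, so $\psi^*c$ descends by (F3). For any other pair $(\phi',\psi')$, with domain $\tau'$, (3) gives the required equation after reindexing along the cover $\tau\times_\sigma\tau'\to\tau'$.

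The map $c\mapsto c[u]$ is $1$-Lipschitz, and $c[g]=c$ and $c[\alpha^*u]=\alpha^*c[u]$.

**Proposition 4.3.** *For an arbitrary arrow $u:p\to(q_s)_\sigma$, the formula*
$$\widehat Q(u)(c)=c[(g_{q_s})\circ u]$$
*makes $\widehat Q$ a sheaf. If $\widehat Q(u)(c)=(c_s)$ and each $v_s$ is a $K$-arrow out of $q_s$, then*
$$c[v\circ u]=(c_s[v_s])_s.\tag{4}$$

*Proof.* Write $g_s,\lambda_s,\rho_s$ for the data at $q_s$. Represent
$$c[(g_s)\circ u]\in Q^{\sigma\cdot\lambda_s}=\textstyle\int_\sigma Q^{\lambda_s}$$
by $(c_s)$. The two reindexings of $(g_s)\circ u$ to $\sigma\cdot\rho_s$ agree. Hence $\lim_\sigma d(\pi_1^*c_s,\pi_2^*c_s)=0$. By Lemma 4.2 we can change the representative so that $c_s\in\widehat Q(q_s)$. Thus $\widehat Q(u)$ is a $1$-Lipschitz map into $\int_\sigma\widehat Q(q_s)$.

For (4), choose covers $\phi_s$ and maps $\psi_s$ with $\phi_s^*v_s=\psi_s^*g_s$. After reindexing along the cover $\mathrm{id}\cdot\phi_s$, both sides of (4) become $(\psi_s^*c_s)_s$.

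Identities and reindexings are preserved because $c[g]=c$ and $c[\alpha^*u]=\alpha^*c[u]$. For an arbitrary composite $v\circ u$, equation (4) gives
$$\widehat Q(v\circ u)(c)=c[(g\circ v_s)\circ u]=(c_s[g\circ v_s])_s=(\widehat Q(v_s)c_s)_s.\qquad∎$$

We need two kinds of morphism. In both descriptions, $u$ is a $K$-arrow and a family of maps is applied according to the targets of $u$.

* Let $h=(h_x:Q\to Q')_{x\in K}$ be a family of $1$-Lipschitz maps. Put $\hat h(c)=(h_{x_\ell}c_\ell)_\ell$. Then $(\hat hc)[u]=h(c[u])$.
* Let $F$ be a sheaf and $j=(j_x:F(x)\to Q)_{x\in K}$ a family of isometric embeddings. Put $j^\sharp(a)=j(F(g)a)$. Then $(j^\sharp a)[u]=j(F(u)a)$.

These elements lie in $\widehat{Q'}(p)$ and $\widehat Q(p)$ because $\pi_1^*g=\pi_2^*g$. The two identities follow by reindexing along (2). Applied to arrows of the form $(g_s)\circ u$, they show that $\hat h:\widehat Q\to\widehat{Q'}$ and $j^\sharp:F\to\widehat Q$ are morphisms of sheaves. Every $F$ admits a family $j$ for a large enough cube, using $a\mapsto d(a,-)$.

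### 4.3. Recovering the arrows

Let $Q_0=\Omega^I$, where $I=\coprod_{p\in K}L_p$. Call a set $\mathcal C$ of sheaves *adequate* if it contains $\widehat{Q_0}$ and, for each $F\in\mathcal C$, the target of a chosen morphism $j^\sharp:F\to\widehat Q$. Every set of sheaves lies in an adequate set, obtained in $\omega$ steps.

Let $\Sigma_{\mathcal C}$ be the signature with sorts $\mathcal C$, and with unary $1$-Lipschitz function symbols for the chosen $j^\sharp$ and for all $\hat h$ between members of $\mathcal C$.

**Theorem 4.4.** *For adequate $\mathcal C$, the evaluation functor $J:X\to\mathrm{Str}(\Sigma_{\mathcal C})$ is fully faithful.*

*Proof.* By Lemma 2.5, it suffices to consider $p\in K$ and an ultrafamily $(q_s)_\sigma$ in $K$.

For a gauge $\theta$ on $L=L_p$, let $k_\theta(\ell)=\theta(\ell,-)\in Q_0$, extended by zero. This map is isometric for $\theta$, and it defines an element $k_\theta\in\widehat{Q_0}(p)$. If $c:L\to Q$ is $1$-Lipschitz for $\theta$, then
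$$c=h\circ k_\theta\quad\text{for some $1$-Lipschitz }h:Q_0\to Q.\tag{5}$$
One can take McShane's extension $h(y)=\inf_\ell\min(1,\,c_\ell+d(y,k_\theta\ell))$.

*Faithfulness.* Suppose $Ju=Ju'$. Equation (4), with $v_s=\mathrm{id}$, gives $k_\theta[u]=k_\theta[u']$ for every $\theta$. After reindexing along a common cover, $u$ and $u'$ become $\alpha^*g$ and $\beta^*g$. Then $\theta(\alpha,\beta)\to0$ for every $\theta$. By Lemma 4.1 and tautness, $u=u'$.

*Fullness.* Let $w:Jp\to\int_\sigma Jq_s$ be a homomorphism. For $\widehat Q\in\mathcal C$ and $c\in\widehat Q(p)$, put
$$z(c)=\bigl(w(c)_s[\mathrm{id}_{q_s}]\bigr)_s\in Q^\sigma.$$
Since $w$ commutes with the function symbols,
$$z(\hat hc)=h(z(c)),\qquad z(j^\sharp a)=j(w(a)).\tag{6}$$
For each gauge $\theta$, choose a representative $(z_{\theta,s})_s$ of $z(k_\theta)$, defined for all $s$.

Let $L_0\in\lambda$. Define $h_x(y)\in Q_0$ to be the constant vector whose value is the distance from $y$ to $\{k_\theta\ell:\ell\in L_0,\ x_\ell=x\}$, with value $1$ if this set is empty. Then $\hat hk_\theta=\hat0k_\theta$, where $0$ is the family of zero maps. By (6),
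$$\lim_{s:\sigma}\ \operatorname{dist}\bigl(z_{\theta,s},\ \{k_\theta\ell:\ell\in L_0,\ x_\ell=q_s\}\bigr)=0.\tag{7}$$

On the set of pairs $(s,\ell)$ with $q_s=x_\ell$, let $\tau$ be the filter generated by the conditions
$$s\in S_0,\qquad \ell\in L_0,\qquad d(k_\theta\ell,z_{\theta,s})<\varepsilon,$$
where $S_0\in\sigma$, $L_0\in\lambda$, $\theta$ is a gauge and $\varepsilon>0$. The projections are maps $\phi:\tau\to\sigma$ and $\psi:\tau\to\lambda$.

We claim that $\phi$ is a cover. Given gauges $\theta_1,\dots,\theta_n$, let $\theta$ be their maximum. By (5), write $k_{\theta_m}=h_mk_\theta$. By (6), $d(h_mz_{\theta,s},z_{\theta_m,s})\to0$. Hence, by (7), for most $s$ a single $\ell\in L_0$ with $x_\ell=q_s$ satisfies the conditions for all the $\theta_m$. This proves the claim.

Along $\tau\times_\sigma\tau$, both $k_\theta\ell$ and $k_\theta\ell'$ approach $z_{\theta,s}$. So $\theta(\ell,\ell')\to0$ for every gauge. By Lemma 4.1 and tautness, $\psi^*g=\phi^*u$ for some $u:p\to(q_s)_\sigma$.

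It remains to show that $Ju=w$. We have
$$\phi^*k_\theta[u]=\psi^*k_\theta=\phi^*z(k_\theta),$$
so $k_\theta[u]=z(k_\theta)$. For any $c\in\widehat Q(p)$, represented by a function on $L$, the pseudometric $\theta(\ell,\ell')=d(c_\ell,c_{\ell'})$ is a gauge. Then (5) and (6) give $c[u]=z(c)$. Finally, for $F\in\mathcal C$ and $a\in F(p)$,
$$j(F(u)a)=(j^\sharp a)[u]=z(j^\sharp a)=j(w(a)).$$
Since $j$ is isometric, $F(u)a=w(a)$. ∎

## 5. Proofs of Theorems A and B

Every topos classifies a geometric theory $T$, and its vu-category of points is equivalent to the class of discrete models of $T$; see [ST, §1.4]. Necessity in both theorems therefore follows from Corollary 3.3.

For sufficiency we may assume $X$ is nonempty. Theorem 4.4 identifies $X$ with a class $\mathcal Y$ of structures. If $X$ is non-archimedean, we use the discrete case, so these structures are discrete. Let $T$ be the set of all sequents that hold throughout $\mathcal Y$. In the discrete case, $\mathcal Y$ is a class of points of the classifying topos of $T$. This proves the first assertion of each theorem.

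Suppose $X$ is also idempotent-complete, and let $y$ be a model of $T$. By Proposition 3.1, $y$ is a virtual retract of members of $\mathcal Y$. The associated idempotent involves only members of $\mathcal Y$, so it also arises from a retract in $\mathcal Y$. By Proposition 3.2, that retract is isomorphic to $y$. Thus $X\simeq\mathrm{Mod}(T)$.

In the discrete case, $T$ contains every sequent true in all its models, so its classifying topos has enough points. The reconstruction theorem [Sa, H1, GMT] states that $\mathrm{pt}$ induces equivalences on hom-categories between toposes with enough points. This gives the biequivalence. ∎

## 6. Ultracategories

Let $M$ be a nonempty, taut, small-generated ultracategory. We use the metric case of §4. By (F1), a sheaf can be specified on ultrafilters alone, and all filters in this section are ultrafilters.

Each ultrafamily $(q_s)_\sigma$ has an ultraproduct $\bar q$ and a universal arrow $\eta:\bar q\to(q_s)_\sigma$. Every arrow $p\to(q_s)_\sigma$ is $\eta\circ f$ for a unique morphism $f:p\to\bar q$. Invertibility of the Fubini maps gives:

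**(U)** For a $\mu$-family of ultrafamilies $(q_{i,s})_{s:\sigma_i}$, composition with the $\eta_i$ is a bijection from arrows $p\to(\bar q_i)_\mu$ to arrows $p\to(q_{i,s})_{\mu\cdot\sigma_i}$.

For a sheaf $F$, write $\gamma=F(\eta):F(\bar q)\to\int_\sigma F(q_s)$. Call $F$

* *separated* if $d(a,b)\le4\,d(\gamma a,\gamma b)$ always holds;
* *proper* if it is separated and every $\gamma$ is surjective;
* *exact* if every $\gamma$ is a bijective isometry.

We construct enough sheaves of each kind in turn.

An *element* of $F$ is a pair $(q,a)$ with $a\in F(q)$. We use the following notions for classes of elements.

* $U$ is *open* if, for $(p,a)\in U$ and $u:p\to(q_s)_\sigma$, every representative $(a_s)$ of $F(u)a$ has $(q_s,a_s)\in U$ for most $s$.
* A *subsheaf* is a family of closed subspaces $D(q)\subseteq F(q)$ with $F(u)D(p)\subseteq\int_\sigma D(q_s)$ for all $u$.
* $Z$ is *$\varepsilon$-compact* if for every ultrafamily $(q_s,a_s)$ in $Z$ there is $c\in F(\bar q)$ with $d(\gamma c,(a_s))<\varepsilon$.
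* $Z\Subset Z'$ if for every ultrafamily $(q_s,a_s)$ in $Z$ there is $(\bar q,c)\in Z'$ with $\gamma c=(a_s)$.

Let $N_\varepsilon(U)$ consist of the elements at distance less than $\varepsilon$ from some element of $U$ in the same fibre. Opens are closed under unions, finite intersections and $N_\varepsilon$. Finite unions of $\varepsilon$-compact classes are $\varepsilon$-compact.

Let $Z'$ be an open or a subsheaf. Then $Z\Subset Z'$ implies $Z\subseteq Z'$, by considering principal ultrafilters. Also $\{a\}\Subset Z'$ for each element $a$ of $Z'$, since diagonals factor through $\eta$.

Suppose further that $F$ is separated and $Z\Subset Z'$. Let $\bar Z$ be the class of all elements $(\bar q,\gamma^{-1}(a_s))$ arising from ultrafamilies in $Z$. Then
$$Z\Subset\bar Z\Subset Z'.\tag{8}$$
The second relation holds because, by (U), an iterated ultraproduct is an ultraproduct of the double family, and $\int_\mu\gamma$ is injective by separatedness.

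### 6.1. Local estimates

Given a sheaf $F$, fix an adequate set containing it. By Theorem 4.4, $M$ is then a class of structures with $F$ as a sort. The opens of $F$ defined by primitive formulas form a set. We call them *primitive opens*.

**Lemma 6.1.** *Let $a\in F(p)$ and $\varepsilon>0$.*

1. *The element $a$ lies in an $\varepsilon$-compact primitive open.*
2. *If $F$ is proper and $U$ is an open containing $a$, then $a$ lies in a primitive open $V\Subset U$.*
3. *There are a basic formula $\varphi$, true of a tuple beginning with $a$, and $\delta\in(0,1]$ with the following property. If $\bar c,\bar c'$ satisfy $\varphi$ in an ultraproduct $\bar q$ and $d(\gamma\bar c,\gamma\bar c')<\delta$, then their first entries are at distance at most $\varepsilon$.*

*Proof.* Let $i$ range over the pieces of $p$ containing $a$. Let $V_i$ be the primitive open obtained by quantifying the other variables. Suppose we are given an ultrafamily $(q_{i,s},a_{i,s})_s$ in each $V_i$. The method of diagrams and (U) give an arrow $v:p\to(\bar q_i)_\mu$ such that
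$$F(v)a=(c_i),\qquad \lim_\mu d\bigl(\gamma c_i,(a_{i,s})_s\bigr)=0.$$
So these ultrafamilies cannot all violate $\varepsilon$-compactness, which proves (1). If $F$ is proper, the elements $\gamma^{-1}(a_{i,s})_s$ represent $F(v)a$. Most of them therefore lie in $U$, which proves (2).

If (3) fails, choose a counterexample for each piece and each $\delta$. The method of diagrams gives two arrows $p\to(\bar q_i)_\mu$ whose values at $a$ are at distance at least $\varepsilon$. Their composites with the $\eta_i$ agree, because $\delta\to0$. This contradicts (U). ∎

### 6.2. Separated and proper sheaves

**Lemma 6.2.** *Every sheaf $F$ admits a pointwise surjective morphism $H\to F$ with $H$ separated.*

*Proof.* Fix $\varepsilon$. For each pair $(\varphi,\delta)$ with the property in Lemma 6.1(3), take the closure of the set of tuples satisfying $\varphi$. This is a subsheaf of a finite product of sorts. Give it the metric $\min(1,d/\delta)$. Let $F'$ be the disjoint union of these sheaves, with distance $1$ between different summands.

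The first coordinate is a pointwise surjective morphism $\pi:F'\to F$, and
$$d(\gamma c,\gamma c')<1\quad\text{implies}\quad d(\pi c,\pi c')\le\varepsilon.$$

Put $F_0=F$, and let $F_{n+1}=F_n'$ be formed with $\varepsilon=2^{-n}$. Let $H(q)=\varprojlim F_n(q)$, with metric $\sup_n2^{-n}d(a_n,b_n)$. The map $\int H(q_s)\to\varprojlim\int F_n(q_s)$ is isometric. Its image is dense because the bonding maps are surjective, so it is bijective by completeness. Thus $H$ is a sheaf, with arrows acting componentwise.

Suppose $d(\gamma a,\gamma b)<2^{-n-1}$. Then $d(\gamma a_{n+1},\gamma b_{n+1})<1$, so $d(a_m,b_m)\le2^{-n}$ for all $m\le n$. Hence $d(a,b)\le2^{-n}$. It follows that $H$ is separated. ∎

**Lemma 6.3.** *If $H$ is separated and $Z\Subset H$, there is a subsheaf $D$ with $Z\subseteq D\Subset H$. Consequently, for subsheaves $D'\Subset D''$ of $H$, there is a subsheaf $D$ with $D'\Subset D\Subset D''$.*

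*Proof.* We first show that if $Y$ is $\varepsilon$-compact and $\delta>0$, then $Y\subseteq N_\varepsilon(W)$ for some $\delta$-compact open $W$.

The finite unions $W$ of $\delta$-compact primitive opens form a directed set, and they cover $H$ by Lemma 6.1(1). Suppose we could choose $(q_W,a_W)\in Y\setminus N_\varepsilon(W)$ for each $W$. Along a tail ultrafilter, some $c$ satisfies $d(\gamma c,(a_W))<\varepsilon$. This $c$ lies in some $W_0$. So $a_W\in N_\varepsilon(W_0)\subseteq N_\varepsilon(W)$ for most $W$, a contradiction.

Now construct $2^{-n}$-compact opens $V_n$ with $Z\subseteq N_{2^{-n}}(V_n)$. Since $Z$ is $\varepsilon$-compact for all $\varepsilon$, the claim gives $V_0$. Given $V_n$, it gives a $2^{-n-1}$-compact open $W$ with
$$Z\subseteq N_{2^{-n-1}}(W),\qquad V_n\subseteq N_{2^{-n}}(W).$$
Put $V_{n+1}=W\cap N_{2^{1-n}}(V_n)$. Then $Z\subseteq N_{2^{-n-1}}(V_{n+1})$, and each of $V_n,V_{n+1}$ lies within $2^{1-n}$ of the other.

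Let $D(q)$ be the set of limits of convergent sequences $a_n\in V_n(q)$. It is closed, and $Z\subseteq D$. By completeness, each of $D,V_n$ lies within $2^{3-n}$ of the other. Since the $V_n$ are open and $\int D(q_s)$ is closed, $D$ is a subsheaf. Since $V_n$ is $2^{-n}$-compact, $\int D(q_s)$ lies in the closure of the image of $\gamma$. That image is closed because $H$ is separated. So $D\Subset H$.

For the last assertion, use (8) and apply the first assertion to the class $\overline{D'}$ in the separated sheaf $D''$. ∎

A *partial morphism* $\pi:G\rightharpoonup F$ is a fibrewise map, defined on an open of $G$, with this property: if $b$ is in its domain and $(b_s)$ is any representative of $G(u)b$, then $(\pi b_s)$ represents $F(u)\pi b$. No Lipschitz condition is imposed.

The next proof uses cones, as do Ben Yaacov's star sorts [BY2].

**Lemma 6.4.** *Every element of a sheaf $F$ lies in the image of a partial morphism from a proper sheaf with nonempty fibres.*

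*Proof.* By Lemma 6.2, lift the element to $e\in H(p)$ with $H$ separated. By Lemma 6.3, choose subsheaves $D_t$ for dyadic $t\in[0,1]$ with
$$D_0=H,\qquad e\in D_1,\qquad D_t\Subset D_{t'}\ \text{ for }t>t'.$$

For a space $A$, let $\mathrm{cone}(A)$ be $([0,1]\times A)\sqcup\{*\}$, with each $(0,a)$ identified with $*$. Its metric is
$$d((t,a),*)=t,\qquad d((t,a),(t',a'))=\min\bigl(1,\ t+t',\ |t-t'|+d(a,a')\bigr).$$
Cones preserve completeness, and they commute with ultraproducts by compactness of $[0,1]$. So $\mathrm{cone}(H)$ is a separated sheaf. Let $G$ be its subsheaf given by the closure of
$$\{*\}\cup\{(t,a):t\text{ dyadic},\ a\in D_t\}.$$

The image of $\gamma$ for $G$ is closed and contains $*$. To prove surjectivity, it thus suffices to consider families $(t_s,a_s)$ with $a_s\in D_{t_s}$ and $t=\lim t_s>0$. For dyadic $t''<t'<t$, most $a_s$ lie in $D_{t'}$. Hence $(a_s)=\gamma a$ with $a\in D_{t''}$. By separatedness, $a$ does not depend on $t'$ and $t''$. So $(t,a)\in G(\bar q)$, and $\gamma(t,a)=(t_s,a_s)$.

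Therefore $G$ is proper. On the open $\{t>0\}$, send $(t,a)$ to the image of $a$ in $F$. This partial morphism sends $(1,e)$ to the given element. ∎

### 6.3. Exact sheaves

Let $G$ be proper. A *predicate* on $G$ is a bounded real function $P$ on its elements such that
$$P(G(f)a)\le P(a)\ \text{ for morphisms }f,\qquad P(\gamma^{-1}(a_s))=\lim_\sigma P(a_s).$$
A predicate is uniformly continuous, with a modulus independent of the fibre. Otherwise an ultraproduct of counterexamples would violate the second condition.

Finite products of proper sheaves, with the maximum metric, are proper. Predicates are closed under continuous nondecreasing combinations, uniform limits and pullback along projections. Since $\gamma$ is bijective, they are also closed under taking the infimum over a nonempty factor.

**Lemma 6.5.** *Let $G$ be proper, $U$ open and $Z\Subset U$. There is a $[0,1]$-valued predicate that is $0$ on $Z$ and $1$ outside $U$.*

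*Proof.* The finite unions $W$ of primitive opens $V\Subset U$ satisfy $W\Subset U$. They form a directed set, and they cover $U$ by Lemma 6.1(2).

One of them contains $\bar Z$. Otherwise choose $a_W\in\bar Z\setminus W$ for each $W$. By (8), their ultraproduct along a tail ultrafilter lies in $U$, hence in some $W_0$. Then $a_W\in W_0\subseteq W$ for most $W$, a contradiction.

Thus $Z\Subset W\Subset U$ for some open $W$. Iterating, choose opens $U_r$ for dyadic $r\in[0,1]$ with $Z\Subset U_0$, $U_1=U$, and $U_r\Subset U_{r'}$ for $r<r'$. Put $P(a)=\inf\{r:a\in U_r\}$, with $\inf\emptyset=1$.

Openness gives $P(G(f)a)\le P(a)$ and $\lim P(a_s)\le P(\gamma^{-1}(a_s))$. The relations $U_r\Subset U_{r'}$ give the reverse of the latter inequality. ∎

**Lemma 6.6.** *Every proper sheaf $G$ becomes exact after a uniformly equivalent change of metric.*

*Proof.* In $G\times G$ we have $\{d\le2^{-n-3}\}\Subset\{d<2^{-n}\}$ for $n\ge0$, by separatedness. Let $P_n$ be the predicate given by Lemma 6.5, symmetrized by taking a maximum. Then $P=\sup_n2^{-n}P_n$ is a symmetric predicate, and
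$$d/2\le P\le\min(1,8d).$$

Give a step $(a,b)$ the weight $\sqrt{P(a,b)}$. Let $d_m(a,b)$ be the infimum of the total weights of $m$-step chains from $a$ to $b$. Each $d_m$ is a predicate, and $d_{m+1}\le d_m$. The limit $d^*=\inf_m d_m$ satisfies
$$\sqrt{d/2}\le d^*\le\min(1,\sqrt{8d}).$$
So $d^*$ is a metric uniformly equivalent to $d$. It suffices to prove that $d_m\to d^*$ uniformly. Then $d^*$ is a predicate, which says exactly that $(G,d^*)$ is an exact sheaf.

Fix $\varepsilon>0$ and choose $N$ with $\varepsilon\sum_{k\le N}1/k>1$. Only chains of total weight at most $1$ matter. List the weights of such a chain as $w_1\ge w_2\ge\cdots$, padded with zeros. Then $kw_k\le\varepsilon$ for some $k\le N$.

Keep the $k-1$ heaviest steps, and replace each of the at most $k$ remaining runs of consecutive steps by a single step. Since $d/2\le P\le8d$, the step replacing a run has weight at most $4(\sum w_i^2)^{1/2}$, where the sum is over that run. By Cauchy–Schwarz, the new steps have total weight at most
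$$4\Bigl(k\sum_{i\ge k}w_i^2\Bigr)^{1/2}\le4\sqrt{kw_k}\le4\sqrt\varepsilon.$$
Hence $d_{2N}\le d^*+4\sqrt\varepsilon$. ∎

This change of metric does not alter which families represent an element of an ultraproduct. So it preserves opens and partial morphisms.

### 6.4. Proof of Theorem C(1)

Necessity is Corollary 3.3. For sufficiency, we may assume $M$ is nonempty. Alternate Lemmas 6.4 and 6.6 with passage to an adequate set, $\omega$ times. This gives an adequate set $\mathcal C$, a subset $\mathcal S$ of exact sheaves with nonempty fibres, and a set $\Pi$ of partial morphisms from members of $\mathcal S$ to members of $\mathcal C$, such that

> for $F\in\mathcal C$ and $p\in K$, every element of $F(p)$ has the form $\pi b$ with $\pi\in\Pi$.

Enlarge $\Pi$ so that it contains the identities of the members of $\mathcal S$ and is closed under postcomposition with the function symbols of $\Sigma_{\mathcal C}$.

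For $\pi:G\rightharpoonup F$ and $\pi':G'\rightharpoonup F$ in $\Pi$, and rational $r$, the class
$$U=\{(b,b'):\pi b,\ \pi'b'\text{ are defined and }d(\pi b,\pi'b')<r\}$$
is open in $G\times G'$. For each such $U$ and each of its elements over a point of $K$, use Lemma 6.5 to choose a predicate that is $0$ at that element and $1$ outside $U$.

Let $\Sigma^*$ be the signature with sorts $\mathcal S$ and these predicates. Evaluation is a vu-functor $J^*:M\to\mathrm{Str}(\Sigma^*)$. By exactness and the definition of a predicate, it sends each $\eta$ to an isomorphism $J^*\bar q\cong\int J^*q_s$. It remains to prove that $J^*$ is fully faithful.

Let $p\in K$, and let $w:J^*p\to\int J^*q_s$ be a homomorphism. Suppose $(b,b')\in U$ over $p$. The chosen predicate shows that any representatives of $w(b)$ and $w(b')$ form a pair in $U$ for most $s$. Hence
$$w'(\pi b)=(\pi(w(b)_s))_s$$
is a well-defined $1$-Lipschitz map on each $F(p)$, for $F\in\mathcal C$. By the closure properties of $\Pi$, it is a $\Sigma_{\mathcal C}$-homomorphism extending $w$.

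By Theorem 4.4, $w'=Ju$ for some arrow $u$, and then $J^*u=w$. Conversely, $J^*u=w$ implies $Ju=w'$, by the definition of a partial morphism. So $u$ is unique. Lemma 2.5 completes the proof. ∎

### 6.5. Proof of Theorem C(2)

We use Łoś's theorem and the Tarski–Vaught test for continuous logic [BBHU]. We also use two standard consequences of the method of diagrams, applied to all formulas:

* Every model of the first-order theory of a class $\mathcal N$ embeds elementarily in an ultraproduct of members of $\mathcal N$.
* For every elementary embedding $f:y\to A$, there is an elementary embedding $r:A\to y^\tau$ with $rf=\Delta$.

Suppose $M$ satisfies the axioms. By part (1), identify it with a class $\mathcal N$ of structures closed under isomorphisms and ultraproducts. Let $\chi$ be a formula whose value is not increased by any homomorphism in $\mathcal N$. Given such a homomorphism $f$, choose $r$ with $rf=\Delta$. Then
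$$\chi(\bar a)=\chi(\Delta\bar a)=\chi(rf\bar a)\le\chi(f\bar a)\le\chi(\bar a),$$
so $\chi$ is preserved exactly. This applies to atomic formulas, and to $\inf_x\chi'$ whenever $\chi'$ is preserved. Preservation also passes through connectives, and $\sup_x\chi'=1-\inf_x(1-\chi')$. By induction, all homomorphisms in $\mathcal N$ are elementary.

By the two facts above, every model of $\mathrm{Th}(\mathcal N)$ is a virtual retract of a member of $\mathcal N$. It therefore lies in $\mathcal N$, by idempotent-completeness and Proposition 3.2. Thus $\mathcal N$ is the class of models of $\mathrm{Th}(\mathcal N)$.

Conversely, let $T$ be a continuous first-order theory. Add a predicate symbol for every formula. Homomorphisms between models are then exactly the elementary embeddings, and ultraproducts are unchanged by Łoś's theorem. Corollary 3.3 gives tautness and small generation. The second fact above gives the factorization of diagonals.

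By Proposition 3.2, a virtual idempotent among models arises from a substructure $y$ of a model $A$, with a homomorphism $r:A\to y^\kappa$ that restricts to $\Delta$ on $y$. Let $\chi$ be a formula, $\bar a$ a tuple in $y$, and $b\in A$. Writing $rb=(b_t)$, we have
$$\lim_\kappa\chi^A(b_t,\bar a)\le\chi^A(b,\bar a).$$
By the Tarski–Vaught test, $y$ is an elementary substructure of $A$. So $y$ is a model of $T$, and the ultracategory of models is idempotent-complete. ∎
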